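\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
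\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}

\title{Crossings of branches in Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a finite field of characteristic $p\geq 5$ and let
$\rhob:\GQ\to\GL_2(k)$ be odd and semisimple. Suppose that $\rhob|_{G_p}$ is an
extension of an unramified character $\bar\chi_2$ by a character
$\bar\chi_1\neq\bar\chi_2$, and fix this ordering. We work in either of two cases.
\begin{itemize}
\item[(I)] $\rhob$ is modular, and is absolutely irreducible over the quadratic
subfield of $\Q(\mu_p)$.
\item[(E)] $\rhob=\bar\theta\oplus 1$ and $\bar\chi_2=1$, and the tame conductor
$N$ of $\bar\theta$ satisfies $p\nmid\varphi(N)$.
\end{itemize}
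The ordinary eigenforms of all tame levels which lift $\rhob$ lie on infinitely
many irreducible families, the {\it branches}. A branch $\a$ is the spectrum of a
local domain $\T(\a)$, finite over the Iwasawa algebra $\Lambda$. In case (E) we
include the Eisenstein families. We consider only branches on which the
eigenvalues of inertia at each $\ell\neq p$ have order prime to $p$.

A {\it point} of $\a$ is a height one prime of $\T(\a)$. The points of
characteristic zero are the $p$-adic eigenforms in the family, and there are
finitely many other points, of characteristic $p$. Two branches {\it cross} at a
point which they have in common. We call two branches {\it linked} if they are the
ends of a finite chain of branches, each crossing the next in characteristic
zero. Our main result says that congruences between minimally ramified families
always come from such chains, however small the image of $\rhob$ may be.

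\begin{mthm}\label{mthm:1}
Any two minimal branches of the Hida family of $\rhob$ are linked.
\end{mthm}

The intermediate branches are allowed to have larger tame level. The cases of
most interest are the following.

\begin{mcor}\label{mcor:1}
In case {\rm (E)}, every cuspidal branch of tame level $N$ is linked to the
Eisenstein branch of that level. In case {\rm (I)}, a minimal branch with complex
multiplication is linked to every other minimal branch, with or without complex
multiplication.
\end{mcor}

No cyclicity, Gorenstein or class number hypothesis is needed here.

This work was prompted by the paper \cite{EPW} of Emerton, Pollack and Weston,
who showed that $\lambda$-invariants are constant on branches when $\mu=0$, and
viewed their variation as taking place at crossings. They asked whether a branch
and its neighbours under level raising meet in characteristic zero, and at how
many points \cite[\S 5.2, Ex.~5.3.2]{EPW}. Our other results address these
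questions. If $\rho$ is the Galois representation of $\a$ and $\ell\neq p$ does
not divide its level, put
$$b_\ell=\ell\,(\tr\rho(F_\ell))^2-(1+\ell)^2\det\rho(F_\ell)\in\T(\a),$$
where $F_\ell$ is a Frobenius element. Write $\rho_\wp$ for the specialisation of
$\rho$ at a point $\wp$.

\begin{mthm}\label{mthm:2}
Assume {\rm (I)}, and let $\wp$ be a point of a branch $\a$.
\begin{enumerate}
\item The point $\wp$ lies on a branch which is special at $\ell$ if and only if
$b_\ell\in\wp$.
\item If $p\in\wp$ and $\rho_\wp$ is not induced from a quadratic field, then the
primes $\ell$ with $b_\ell\in\wp$ have density zero.
\item If $p\in\wp$ and $\rho_\wp$ is induced from a quadratic field $K$, then
$b_\ell\in\wp$ if and only if $\ell$ is inert in $K$ and $\ell\equiv-1\pmod p$.
\end{enumerate}
\end{mthm}

For a branch with complex multiplication and an inert prime $\ell$, the element
$b_\ell$ is a unit multiple of $(1+\ell)^2$. So the first question has a negative
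answer in general.

\begin{mcor}\label{mcor:2}
Assume {\rm (I)}. Let $\a$ have complex multiplication by $K$, and let
$\ell\equiv-1\pmod p$ be inert in $K$ and prime to the level. Then $\a$ crosses
branches special at $\ell$ at each of its points of characteristic $p$, and at no
point of characteristic zero.
\end{mcor}

In the opposite situation the crossing points behave like the zeroes of a random
power series.

\begin{mthm}\label{mthm:3}
Suppose that $p\geq7$, that $\T(\a)=\Lambda$, and that the image of $\rhob$
contains $\SL_2(\F_p)$. Let $\mathcal L$ be the set of primes
$\ell\not\equiv\pm1\pmod p$ for which $b_\ell$ lies in the maximal ideal $\m$ of
$\Lambda$. Then $\mathcal L$ has positive density, and the $b_\ell$ with
$\ell\in\mathcal L$ are equidistributed in $\m$. For $n\geq1$, the proportion of
$\ell\in\mathcal L$ for which $\a$ meets the branches special at $\ell$ in exactly
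$n$ points over $\bar\Q_p$ is $(p-1)/p^n$.
\end{mthm}

We also settle the example which closes \cite{EPW}: its two branches cross
exactly once, in characteristic zero.

\subsection{Iwasawa theory}

The main problem left open by \cite{EPW} is Greenberg's conjecture that $\mu=0$.
Geng and Zhai \cite{GZ} have proved it for any given elliptic curve over $\Q$ at
all but finitely many primes. We have not been able to prove it in general, and
nothing below bears on it. Our results concern the geometry of the family.

A problem of the same kind does arise here. Two branches cross in characteristic
$p$ exactly when their congruence module has positive $\mu$-invariant in the
weight variable. We cannot rule this out, even at a point where the Galois image
is large. The proof of Theorem~\ref{mthm:1} instead replaces such a crossing by a
chain of crossings in characteristic zero.

\subsection{Level raising}

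Level raising in ordinary families is due to Diamond \cite{Di1}, and on the
eigencurve to Newton \cite{Ne1} and Paulin \cite{Pau}. Part (1) of
Theorem~\ref{mthm:2} is a variant of their results. Part (2) is a Chebotarev
argument in the manner of \cite{Se}. Corollary~\ref{mcor:2} reflects the known
contribution of inert primes to anticyclotomic $\mu$-invariants (see \cite{Hi2}).

When the image of $\rhob$ contains $\SL_2(k)$, Ramakrishna's auxiliary primes
\cite{Ra} can be used to make the new part of the Hida family smooth, and hence
irreducible. This was done by Lundell and by Khare and Ramakrishna \cite{KR}, and
is the closest earlier work to Theorem~\ref{mthm:1}. For reducible or dihedral
$\rhob$ there can be tangent vectors which such primes do not remove.

We therefore work at a point of characteristic $p$, as in Skinner--Wiles
\cite{SW}. We make its Selmer group bounded instead of zero, in the spirit of
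\cite{FKP} and \cite{Th}, using primes $q\equiv-1\pmod p$ as in \cite{Ta}. This
leaves only one branch in a small tube around the point. The new difficulty is to
remain inside the tube while the primes are added one at a time, since we know
nothing about the intermediate branches. We overcome it by comparing a form of
Jensen's formula with an average over the Galois group.

\subsection{Overview of the paper}

The second section collects what we need from Hida theory and deformation theory.
The third studies points of characteristic $p$ and proves Theorem~\ref{mthm:2}.
The fourth constructs the chains. The last proves Theorems~\ref{mthm:1}
and~\ref{mthm:3} and gives examples.

\subsection*{Notation}

We write $G_\ell\supset I_\ell$ for decomposition and inertia groups, $c$ for a
complex conjugation, $\vep$ for the $p$-adic cyclotomic character and $\omega$ for
its reduction. For a finite set $S$ of primes other than $p$, we let $G_S$ be the
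Galois group of the maximal extension of $\Q$ unramified outside
$S\cup\{p,\infty\}$. Put $\O=W(k)$. We enlarge $k$ freely, since a chain over the
larger field maps to a chain over the smaller one. All representations and
cocycles are continuous. Section numbers in \cite{EPW} refer to the arXiv version.

\section{Hida theory}

\subsection{Branches}

Let $\psi$ be the Teichm\"uller lift of $\det\rhob$. The Galois representation of
a branch has determinant $\psi\kappa$, where $\kappa$ is the universal character
of the cyclotomic $\Z_p$-extension. We twist it by $\kappa^{-1/2}$, so that from
now on all determinants equal $\psi$. Since $\bar\chi_1\neq\bar\chi_2$, the two
diagonal characters at $p$ can be read off from traces, and so the twist loses no
information. It multiplies $b_\ell$ by a unit.

Let $R_S$ be the universal deformation ring of the pseudo-character $\tr\rhob$ of
$G_S$, with determinant $\psi$. It is Noetherian, and is topologically generated
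over $\O$ by finitely many traces. We regard each branch as an irreducible closed
subset of dimension two of $\Spec R_S$, for any large enough $S$. At every point
of characteristic $p$, the ratio of the diagonal characters has infinite order on
$I_p$, because $\T(\a)$ is finite over $\Lambda$.

We use the modularity theorems in the following form.

\begin{thm}\label{thm:mod}
Let $\mathfrak q$ be a prime of $R_S$ with $\dim R_S/\mathfrak q\geq2$. Suppose
that the associated representation is irreducible, and has a $G_p$-stable line on
which $G_p$ acts by a lift of $\bar\chi_1$. Then $\Spec R_S/\mathfrak q$ is a
branch.
\end{thm}

\begin{proof}
In case (I) the ordinary deformation ring is the Hida algebra, by
\cite{Wi2,TW,Di2}; see \cite[\S2.6]{EPW}. In case (E) the ordinary
pseudo-deformation ring is finite over $\Lambda$ by \cite[Thm.~5.1.2]{Pan}. So the
irreducible points of classical weight are dense in $\Spec R_S/\mathfrak q$. They
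are modular by \cite{SW} and have bounded tame level. Hence infinitely many of
them lie on a single branch.
\end{proof}

\subsection{Types}

A {\it type} $\D$ consists of a set $S=S_{\rm f}\sqcup S_{\rm sp}$ containing the
primes $\ell\neq p$ at which $\rhob$ ramifies, together with characters
$\gamma_\ell:G_\ell\to\O^\times$ satisfying $\gamma_\ell^2\vep=\psi$, for
$\ell\in S_{\rm sp}$. A representation $\rho$ of $G_S$ has type $\D$ if
\begin{itemize}
\item $\rho(I_\ell)$ is finite of order prime to $p$ for $\ell\in S_{\rm f}$, and
\item $\rho|_{G_\ell}$ is an extension of $\gamma_\ell$ by $\gamma_\ell\vep$ for
$\ell\in S_{\rm sp}$.
\end{itemize}
Every branch has a type. A cuspidal branch is {\it special} at the primes of
$S_{\rm sp}$; its monodromy there is non-zero by the Ramanujan bound. The
{\it minimal} type has $S$ as small as possible, and $S_{\rm sp}$ equal to the set
of $\ell$ for which $p$ divides $\#\rhob(I_\ell)$. A branch is minimal if it has
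this type. In case (E) the minimal branches are those of tame level $N$.

In case (I), let $R_\D$ be the ring of deformations of type $\D$ having a
$G_p$-stable line which lifts $\bar\chi_1$. At $\ell\in S_{\rm sp}$ we use the
lifting ring of \cite[\S2.6]{Ki1}. It is a domain of dimension four, and its
spectrum is the image of the formally smooth scheme of lifts equipped with a line
of the required kind.

\begin{prop}\label{prop:RD}
In case {\rm (I)}, every irreducible component of $\Spec R_\D$ is a branch. If
$\D$ is obtained from the minimal type by adding one prime to $S_{\rm sp}$, then
the punctured spectrum of $R_\D$ is connected.
\end{prop}

\begin{proof}
Let $R^{\rm loc}$ be the completed tensor product of the lifting rings at the
primes of $S$; it is equidimensional. By the presentation of global over local
rings (\cite{Bo}, \cite[Prop.~4.1.5]{Ki2}), $R_\D$ is the quotient of a power
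series ring $P$ over $R^{\rm loc}$ by $\dim P-2$ elements. In this count $\O$
contributes $1$, the condition at $p$ contributes $2$, and oddness contributes
$-1$. The first claim now follows from Theorem~\ref{thm:mod}.

In the second situation all the local rings but one are formally smooth, so $P$ is
a domain. Grothendieck's connectedness theorem \cite[Ch.~19]{BS} says that the
quotient of a complete local domain $P$ by $\dim P-2$ elements has connected
punctured spectrum.
\end{proof}

\begin{prop}\label{prop:raise}
In either case, let $x$ be a point of characteristic zero on some branch. If
$\rho_x$ is irreducible and has type $\D$, then $x$ lies on a branch of type $\D$.
\end{prop}

\begin{proof}
Deform $\rho_x$ itself, subject to $\D$ and to the condition at $p$. The local
conditions at $S$ are formally smooth, with lifting rings of dimension three. Also
$\rho_x\not\cong\rho_x(1)$. The same count as above shows that the deformation
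ring has dimension at least one. After an extension of scalars, this ring is a
quotient of the completed local ring of $R_S[1/p]$ at $x$. Any one of its minimal
primes therefore pulls back to a prime of $R_S$ to which Theorem~\ref{thm:mod}
applies.
\end{proof}

\section{Points of characteristic $p$}

\subsection{Galois images}

Let $\PP$ be a point of characteristic $p$. The projective image of $\rho_\PP$ is
infinite. So if $\rho_\PP$ is irreducible, then either it is induced from a
quadratic field, or its projective image is Zariski dense in $\PGL_2$. In the last
case we call $\PP$ {\it large}.

\begin{lemma}\label{lem:FW}
In case {\rm (E)}, every point $\PP$ of characteristic $p$ on a minimal cuspidal
branch $\a$ is large.
\end{lemma}

\begin{proof}
Suppose that $\tr\rho_\PP=\eta_1+\eta_2$, where $\eta_i$ lifts $\bar\chi_i$ on
$G_p$. Localise the normalisation of $\T(\a)$ at a prime above $\PP$. Over this
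discrete valuation ring, Ribet's lemma gives a lattice whose reduction is a
non-split extension of $\eta_1$ by $\eta_2$. The extension splits on $G_p$,
because the ordinary line reduces to $\eta_1$. It splits on $I_\ell$ for
$\ell\neq p$, because inertia acts through a group of order prime to $p$.

The $\eta_i$ are trivial over $F=\Q(\mu_{Np^\infty})$, and $\eta_1\neq\eta_2$. So
the extension class restricts to a non-zero homomorphism on $G_F$ which is
unramified everywhere. Its image is stable under multiplication by the values of
$\eta_2/\eta_1$, a character of infinite order. Hence $F$ has an infinite
unramified abelian extension of exponent $p$, contrary to the theorem of Ferrero
and Washington \cite{FW}.

Suppose next that $\rho_\PP$ is induced from a quadratic field $K$. Then
$\bar\theta$ is the quadratic character of $K$, which is therefore non-trivial on
$G_p$. Twisting by it must interchange the diagonal characters of
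$\rho_\PP|_{G_p}$. This is impossible, as their ratio has infinite order.
\end{proof}

\subsection{Frobenius elements}

\begin{lemma}\label{lem:zero}
If $\PP$ is large, then the primes $\ell$ with $b_\ell\in\PP$ have density zero.
\end{lemma}

\begin{proof}
Every proper closed subvariety of $\PGL_2$ meets the projective image in a set of
Haar measure zero. Indeed, take an irreducible subvariety $Z$ of positive measure
and of least dimension. Distinct translates of $Z$ meet in measure zero, so there
are finitely many of them. Thus $Z$ is stable under an open subgroup, and
$Z=\PGL_2$.

If $b_\ell\in\PP$, then the function $\tr^2/\det$ takes a value in $\F_p$ at
$\rho_\PP(F_\ell)$. This is a closed condition of measure zero, and the lemma
follows from the Chebotarev theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:2}]
The expression defining $b_\ell$ vanishes on every branch special at $\ell$.
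Conversely, if $b_\ell\in\wp$, then $\wp$ lies in $\Spec R_\D$, where $\D$ is the
type of $\a$ with $\ell$ added to $S_{\rm sp}$ and $\gamma_\ell$ is suitably
chosen. So (1) follows from Proposition~\ref{prop:RD}. Part (2) is
Lemma~\ref{lem:zero}.

For (3), let $\rho_\wp$ be induced from a character $\phi$ of $G_K$, with
conjugate $\phi'$. The pro-$p$ part of $\phi/\phi'$ is non-trivial and has
torsion-free image. So $K$ is imaginary, and this part is a faithful character of
the Galois group of the anticyclotomic $\Z_p$-extension. A prime $\ell$ split in
$K$ is finitely decomposed in that extension. The ratio of the eigenvalues of
$\rho_\wp(F_\ell)$ thus has infinite order, and $b_\ell\notin\wp$. If $\ell$ is
inert, then $\tr\rho_\wp(F_\ell)=0$, so that $b_\ell\in\wp$ exactly when
$p\mid\ell+1$.
\end{proof}

\section{Linking near a large point}

This section is devoted to the following result.

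\begin{prop}\label{prop:link}
Let $\a_1$ and $\a_2$ be branches of the same type $\D$ which cross at a large
point $\PP$. Suppose that $\rho_\PP(I_\ell)$ is non-scalar for every
$\ell\in S_{\rm sp}$. Then $\a_1$ and $\a_2$ are linked.
\end{prop}

\subsection{Coordinates}

Put $B=R_S/\PP$, let $A$ be its normalisation, and let $E$ be its field of
fractions. After enlarging $k$ we may assume that $A$ has residue field $k$.

We recover matrices from traces as in \cite{Wi1}. Put
\begin{gather*}
a(g)=\tfrac12(\tr(g)+\tr(cg)),\qquad d(g)=\tfrac12(\tr(g)-\tr(cg)),\\
x(g,h)=a(gh)-a(g)a(h).
\end{gather*}
Choose $g_0,h_0$ such that $x_0=x(g_0,h_0)$ has least valuation in $A$. Wherever
$x_0$ is invertible, the formula
$$\rho(g)=\begin{pmatrix}a(g)&x(g,h_0)/x_0\\ x(g_0,g)&d(g)\end{pmatrix}$$
defines a representation with the given trace. It satisfies $\rho(c)=\diag(1,-1)$,
and the upper right entry of $\rho(g_0)$ is $1$. At $\PP$ we obtain
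$r:\GQ\to\GL_2(A)$.

Choose polynomials $u,w$ over $\O$ in finitely many traces such that $t=u/w$ is a
uniformiser of $A$. Thus $A=k[[t]]$. The same formula defines $t$ on branches of
any level.

\begin{definition}
Let $\T(\b)\to V$ be a local homomorphism to a discrete valuation ring, such that
$uwx_0$ has non-zero image and $t$ lies in the maximal ideal. Normalise the
valuation $v$ by $v(t)=1$. We say that $v$ has {\it depth at least $m$} if
$p\in t^mV$ and $\rho\equiv r\pmod{t^mV}$. The congruence makes sense because
$V/t^m$ is an $A$-algebra. A point of $\b$, of either characteristic, gives a
valuation, and so has a depth. The point $\PP$ has infinite depth.
\end{definition}

Let $Z$ be a finite union of branches on which $uwx_0\neq0$, and let $R$ be its
reduced coordinate ring. Let $m$ exceed the valuation of $uwx_0$ in $A$. Choose
lifts $\tilde r(g)\in M_2(\O[t])$ of $r(g)\bmod t^{2m}$, of degree less than $2m$.
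Consider the subring of $R[1/uwx_0]$ generated over $R$ by
$$t,\qquad y=p/t^{2m},\qquad\text{and the entries of }
X(g)=(\rho(g)-\tilde r(g))/t^m\quad(g\in\GQ).$$
It is of finite type over $R$, since all these entries lie in one finite
$R$-module. Let $\n$ be the ideal generated by the displayed elements. It contains
the maximal ideal of $R$, so it is either the unit ideal or is maximal with
residue field $k$. It is maximal if $Z$ has a point of depth at least $2m+1$. We
then write $\R_m(Z)$ for the localisation at $\n$, and call it the {\it tube}.

Each branch in $Z$ having a point of depth at least $2m+1$ gives its own
irreducible component of $\Spec\R_m(Z)$. This component has dimension two by the
dimension formula. In the tube, each of $u,w,x_0$ is a power of $t$ times a unit.
So $\R_m(\b)[1/t]$ is a localisation of $\T(\b)$, and its non-zero primes are
points of $\b$ of depth at least $m$.

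\subsection{Rigidity}

Let $M=\mathfrak{sl}_2(A)$, with the adjoint action through $r$, and put
$M_E=M\otimes E$. Let $G_1$ be the intersection of the kernels of $\omega$ and of
$r\bmod t$. Put $\K=\ker r\cap\ker\vep$. Differentiating $r$ gives the cocycle
$\partial=(dr/dt)r^{-1}$.

\begin{lemma}\label{lem:pink}
Let $R\to A$ be a local homomorphism from a complete Noetherian local ring with
finite residue field. Let $\rho:G_1\to\SL_2(R)$ lift $r$ and be trivial on
$G_1\cap\ker r$. Suppose that some entry of some matrix
$\rho(g)\rho(g')-\rho(g')\rho(g)$ is not a zero divisor. Then the closed subring
generated by $\tr\rho(G_1)$ injects into $A$.
\end{lemma}

\begin{proof}
Put $\Theta(Y)=Y-\frac12\tr Y$. Let $L$ be the closed additive group generated by
$\Theta(\rho(G_1))$, and let $P$ be the closed additive group generated by
$\tr(L\cdot L)$. The group $\rho(G_1)$ is pro-$p$. By Pink's theorem
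\cite[\S3]{Pi}, we have $PL\subset L$, the traces lie in $2+P$, and $\Theta$ maps
the closed commutator subgroup of $\rho(G_1)$ onto the closure of $[L,L]$.

Let $z$ in the ring $\Z_p+P$ map to zero in $A$, and let $Y$ be the matrix in the
statement. Then $zY=\Theta(\rho(g))$ for some $g\in G_1$. Since $\Theta(r(g))=0$,
we have $r(g)=1$. Hence $\rho(g)=1$ and $z=0$.
\end{proof}

\begin{lemma}\label{lem:H1}
A class in $H^1(\GQ,M_E)$ which vanishes on $\K$ is a multiple of $\partial$. A
class in $H^1(\GQ,M_E(1))$ which vanishes on $\K$ is zero.
\end{lemma}

\begin{proof}
Restriction to $G_1$ is injective, since $M_E^{G_1}=0$. The class
$\partial|_{G_1}$ is fixed by $\GQ$, and $\omega\neq1$. So for both claims it
suffices to show that a cocycle $z:G_1\to M$ vanishing on $\K$ is cohomologous to
a multiple of $\partial$.

As $[G_1,\ker r]\subset\K$, the values of $z$ on $G_1\cap\ker r$ are
$G_1$-invariant, hence zero. Apply Lemma~\ref{lem:pink} to $(1+\epsilon z)r$ over
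$A[\epsilon]/\epsilon^2$. It shows that $\tr r(g)\mapsto\tr(z(g)r(g))$ extends to
a derivation $E_0\to E$, where $E_0$ is the closed subfield generated by
$\tr r(G_1)$.

Each $r(g)$ with $g\in\GQ$ normalises the quaternion algebra $E_0[r(G_1)]$. By
Skolem--Noether it is an element of that algebra times a scalar whose square lies
in $kE_0$. Thus $E/E_0$ is separable. Since $[E_0:E_0^p]=p$, our derivation is
$\lambda\,d/dt$ for some $\lambda\in E$. The cocycle $z-\lambda\partial$ does not
move traces, and so is a coboundary.
\end{proof}

\begin{lemma}\label{lem:move}
Let $H$ be the preimage in $\GQ$ of an open normal subgroup of $G_S$. For each
sufficiently large $m$ there is a number $D_0$ with the following property. If a
valuation $v$, on any branch, has depth at least $m$ but not at least $2m+1$, then
$v(\rho(h)-1)<D_0$ for some $h\in H\cap\K$.
\end{lemma}

\begin{proof}
Let $R_0$ be the quotient of $R_S$ over which the pseudo-character factors through
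$\GQ/(H\cap\K)$. We claim that $\PP$ is a minimal prime of $R_0$.

Let $\mathfrak q\subset\PP$ be a prime. Adjoin the entries of $\rho$ to
$R_0/\mathfrak q$. The resulting domain maps to $A$; complete it at the preimage
of $(t)$. The group $\rho(\K)$ is finite and normal in a group which is
projectively Zariski dense. So it is scalar, and hence trivial. Then
$\rho(\ker r)$ is central, and is trivial too. By Lemma~\ref{lem:pink}, the closed
subring of $R_0/\mathfrak q$ generated by traces of $G_1$ meets $\PP/\mathfrak q$
in zero. But $R_0/\mathfrak q$ is finite over this subring, since every element of
$\GQ$ has a power in $G_1$. Therefore $\mathfrak q=\PP$, as claimed.

Choose $f\in R_0\setminus\PP$ and $e\geq1$ with $f\PP^e=0$. Take $m$ greater than
the valuation of $f$ in $A$; this valuation then equals $v(f)$. Suppose that
$\rho(H\cap\K)\equiv1\pmod{t^D}$. We obtain a homomorphism $R_0\to V/t^D$. It
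induces $B\to V/t^{D'}$, where $D'=\lfloor(D-v(f))/e\rfloor$.

Now $A=B[t]$, and the kernel of $B[Y]/(wY-u)\to A$ is killed by some power $w^s$.
So modulo $t^{D'-sv(w)}$ our homomorphism extends to $A$, with $t\mapsto t$. It
must then be the standard map. By the formula for $\rho$, the depth of $v$ is at
least $D'-sv(w)-v(x_0)$. This bounds $D$ independently of $v$.
\end{proof}

\subsection{Selmer groups}

Let $J$ be $E$ or a quotient of $A$. We impose the following conditions on a
cocycle $z:\GQ\to M\otimes J$. They are the linearisations at $r$ of conditions
satisfied by $\rho$.
\begin{itemize}
\item[(a)] For $\ell\in S_{\rm f}$, it vanishes on $I_\ell\cap\ker r$.
\item[(b)] For $\ell\in S_{\rm sp}$, we have $\tr(z(g)r(g))=0$ for all
$g\in I_\ell$.
\item[(c)] Its image in $H^1(G_p,(M/M^+)\otimes J)$ is zero, where $M^+$ is the
stabiliser of the ordinary line.
\item[(d)] Both $z(c)$ and the upper right entry of $z(g_0)r(g_0)$ vanish.
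\item[(e)] We have $du(z)=t\,dw(z)$, where $du$ and $dw$ are the first-order
variations of $u$ and $w$.
\end{itemize}
Each is a system of $A$-linear equations on $z$. For (c) this is because some
element of $G_p$ acts on $M/M^+$ by a scalar which is not $1$ modulo $t$.

Conditions (a)--(c) define a Selmer group $\Sel\subset H^1(G_S,M_E)$, with dual
Selmer group $\Sel^*\subset H^1(G_S,M_E(1))$. The local condition at $\ell\in S$
has dimension $h^0(G_\ell,M_E)$. In case (a) it is the unramified subspace. In
case (b) the monodromy of $r$ is non-zero by hypothesis. The cocycles then form
the tangent space of the smooth threefold of pairs $(F,Y)$ with $\det F$ fixed,
$Y\neq0$ nilpotent, and $FYF^{-1}=\ell Y$. At $p$ the dimension is
$h^0(G_p,M_E)+2$, because the ratio of the diagonal characters has infinite order.
The Greenberg--Wiles formula gives
$$\dim\Sel=n+1,\qquad\text{where } n=\dim\Sel^*.$$

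Over $E$, condition (d) selects exactly one cocycle in each class. The cocycle
$\partial$ satisfies (a)--(d). It does not satisfy (e), since
$du(\partial)-t\,dw(\partial)=w$.

For $\sigma\in c\K$, define linear forms on $\Sel$ and $\Sel^*$ by
$$\phi_\sigma(z)=\tr(z(\sigma)r(\sigma)),\qquad
\nu_\sigma(\xi)=\text{the lower left entry of }\xi(\sigma).$$
They vanish on coboundaries, they are zero for $\sigma=c$, and
$\phi_\sigma(\partial)=0$.

\begin{lemma}\label{lem:sigma}
There exist $\sigma_1,\dots,\sigma_n\in c\K$ such that the $\phi_{\sigma_i}$ have
common kernel $E\partial$ and the $\nu_{\sigma_i}$ have common kernel zero.
\end{lemma}

\begin{proof}
Let $z\in\Sel\setminus E\partial$ and $0\neq\xi\in\Sel^*$. By Lemma~\ref{lem:H1}
they restrict to non-zero equivariant homomorphisms on $\K$, whose images must
span $M_E$. So $h\mapsto\phi_{ch}(z)$ and $h\mapsto\nu_{ch}(\xi)$ are non-zero
homomorphisms on $\K$, and some $h$ lies in neither kernel. Each such choice
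lowers both dimensions by one.
\end{proof}

Fix such elements. Let $H_m\subset\GQ$ be the open normal subgroup on which
$\omega$, the representation $r\bmod t^{2m}$, and all cocycles $G_S\to M/t^m$ are
trivial. A set $Q=\{q_1,\dots,q_n\}$ of primes outside $S\cup\{p\}$ is
{\it $m$-adapted} if $F_{q_i}\in\sigma_iH_m$ for all $i$, for some choice of
decomposition groups. We write $\tau_q$ for a generator of the pro-$p$ quotient of
$I_q$.

\begin{lemma}\label{lem:bound}
There is a constant $C$, independent of $m$ and of the $m$-adapted set $Q$, with
the following property. Let $z:G_{S\cup Q}\to M/t^m$ be a cocycle satisfying
{\rm (a)--(e)}. Suppose that, for each $q\in Q$, the matrix $z(\tau_q)$ is
strictly upper triangular and $\tr(z(F_q)r(F_q))=0$. Then $t^Cz=0$.
\end{lemma}

\begin{proof}
For $\ell\in S\cup\{p\}$, the cocycles $G_\ell\to M\otimes J$ satisfying the local
condition form a group $\Hom_A(P_\ell,J)$, for a fixed finite $A$-module $P_\ell$.
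Choose $C_1$ such that $t^{C_1}$ kills the torsion of each $P_\ell$. Then
$t^{C_1}z|_{G_\ell}$ lifts to a solution over $A$.

Represent a basis of $\Sel^*$ by cocycles $\xi_j$ with values in $M(1)$, and apply
global reciprocity to $t^{C_1}z\cup\xi_j$. The terms at $S\cup\{p\}$ vanish, by
the preceding paragraph. If $z_i$ is the upper right entry of $z(\tau_{q_i})$, and
the $\tau_{q_i}$ are suitably normalised, then what remains is
$$t^{C_1}\sum_i z_i\,\nu_{\sigma_i}(\xi_j)=0\qquad(1\leq j\leq n).$$
The matrix $(\nu_{\sigma_i}(\xi_j))$ is fixed and has non-zero determinant. So
$t^{C_2}z_i=0$ for a constant $C_2$.

Thus $t^{C_2}z$ is a cocycle on $G_S$ which satisfies (a)--(e) and is killed by
all the $\phi_{\sigma_i}$. The solutions of this system form a group
$\Hom_A(P,J)$, where $P$ is finite over $A$ and independent of $m$ and $Q$. There
are no non-zero solutions over $E$, so $P$ is killed by a power of $t$.
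\end{proof}

\subsection{Uniqueness}

If $q$ belongs to an adapted set, then $q\equiv-1\pmod p$ and $\psi(F_q)=-1$. Let
$\gamma_q$ be the square root of $-1/q$ which is congruent to $-1$. We identify it
with the corresponding unramified character. Let $\D_Q$ be obtained from $\D$ by
adding $Q$ to $S_{\rm sp}$, with these characters.

\begin{prop}\label{prop:unique}
Let $m$ be sufficiently large, and let $Q$ be $m$-adapted. At most one branch of
type $\D_Q$ has a point of depth at least $2m+1$.
\end{prop}

\begin{proof}
Let $Z$ be the union of all such branches, assumed non-empty, and put
$\R=\R_m(Z)$. Since $p\in t^{2m}\R$, we may write
$$\rho\equiv(1+t^mz)\,r\pmod{t^{2m}\R},$$
where $z=Xr^{-1}$ is a cocycle with values in $M\otimes\R/t^m$. The element $t$ is
not a zero divisor in $\R$, so $\R/t^m$ is free over $A/t^m$.

The identities defining $\D_Q$ hold over $\R$, since they hold on each branch. The
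same is true of the normalisation of $\rho$ and of the relation $u=tw$. The
ordinary line is defined over $\R$, being an eigenline of an element with distinct
residual eigenvalues. So $z$ satisfies (a)--(e).

For $q\in Q$, put $F=\rho(F_q)$ and $Y=\rho(\tau_q)-1$. Then
$$\tr F=(1+q)\gamma_q,\qquad FY=q\gamma_qY,\qquad YF=\gamma_qY.$$
Since $r(F_q)\equiv\diag(1,-1)\pmod{t^{2m}}$, these give the remaining hypotheses
of Lemma~\ref{lem:bound}. Hence $t^Cz=0$. If $m>C$, then all entries of all the
$X(g)$ lie in $t\R$, and so $\n=(t,y)$. As $\R$ has dimension two, it is regular.
In particular it is a domain.
\end{proof}

\subsection{Crossings inside the tube}

The important feature of the next result is that $D$ does not depend on the
branches or on their levels.

\begin{prop}\label{prop:step}
Let $H$ be as in Lemma~\ref{lem:move}, and let $m\geq1$. There is a number $D$
with the following property. Let $\b_1$ and $\b_2$ be branches, each having a
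point of depth at least $D$, and let $\sigma_0\in c\K$. Then there are infinitely
many primes $q$ with $F_q\in\sigma_0H$, $q\equiv-1\pmod p$ and $\psi(F_q)=-1$, for
which
$$\beta_q=\tr\rho(F_q)-(1+q)\gamma_q$$
vanishes, on each $\b_i$, at a point of characteristic zero and depth at least $m$.
\end{prop}

\begin{proof}
We may take $m$ as large as we like. Put $H'=H\cap\K$.

\smallskip\noindent{\it Step 1: an average.}
We claim that there is a constant $D_1$ such that
\begin{equation}\label{eq:mean}
\int_{\sigma_0H'}v(\tr\rho(\sigma))\,d\sigma\leq D_1
\end{equation}
for every valuation $v$ of depth at least $m$ but not at least $2m+1$. Here
$d\sigma$ is the invariant probability measure.

Since $r$ is large, there are finitely many $g_j\in G_1$ for which both of the
linear maps
$$Y\mapsto\bigl(r(g_j)Yr(g_j)^{-1}-Y\bigr)_j,\qquad
Y\mapsto\bigl(\tr(r(c)r(g_j)Yr(g_j)^{-1})\bigr)_j$$
are injective on $M_E$. Choose $C'$ such that each has a $3\times3$ minor of
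valuation at most $C'$, and take $m>C'$. With $\rho$ in place of $r$, each map
then raises $v(Y)$ by at most $C'$. The first raises it by at least $1$.

If $h\in H'$, then $\rho(h)\equiv1\pmod{t^m}$ and $\det\rho(h)=1$. So the trace of
$\rho(h)-1$ has valuation at least $2v(\rho(h)-1)$. Replacing $h$ by a suitable
commutator $[g_j,h]$ therefore raises $v(\rho(h)-1)$ by an amount between $1$ and
$C'$. Start from the element given by Lemma~\ref{lem:move}. For every $s\geq D_0$
we obtain $h\in H'$ with $s\leq v(\rho(h)-1)\leq s+C'$.

Now $\rho(\sigma)\equiv\rho(c)\pmod{t^m}$ for all $\sigma\in\sigma_0H'$. So, after
conjugating $h$ by a suitable $g_j$, we have
$$s\leq v\bigl(\tr\rho(\sigma h)-\tr\rho(\sigma)\bigr)\leq s+2C'
\qquad\text{for all }\sigma\in\sigma_0H'.$$
Let $\Omega_s$ be the set of $\sigma$ with $v(\tr\rho(\sigma))\geq s$. Translation
by $h$ carries $\Omega_{s+2C'+1}$ into $\Omega_s\setminus\Omega_{s+2C'+1}$. So the
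measure of $\Omega_s$ is at least halved whenever $s\geq D_0$ increases by
$2C'+1$. This proves \eqref{eq:mean}, with $D_1=D_0+4C'+2$.

\smallskip\noindent{\it Step 2: Jensen's formula.}
Take $D>\max(2D_1,2m)$. Let $v_i$ be the valuation of a point of $\b_i$ of depth
at least $D$. Let $\R_i$ be the normalisation of $\R_m(\b_i)$, and extend $v_i$ to
it. Let $v_{ij}$ be the valuations of the height one primes of $\R_i$ containing
$t$. These have depth at least $m$. They do not have depth $2m+1$, since such a
prime cannot contain all of $t$, $y$ and the entries of the $X(g)$.

If $f\in\R_i[1/t]^\times$ and $v_{ij}(f)\geq0$ for all $j$, then $f\in\R_i$, and
so $v_i(f)\geq0$. By Farkas' lemma there are real numbers $e_{ij}\geq0$ such that
\begin{equation}\label{eq:jensen}
v_i(f)=\sum_je_{ij}\,v_{ij}(f)\qquad\text{for all }f\in\R_i[1/t]^\times.
\end{equation}
Taking $f=t$ shows that $\sum_je_{ij}=1$. We discard the terms with $e_{ij}=0$.

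\smallskip\noindent{\it Step 3: the choice of $q$.}
By \eqref{eq:mean}, some $\sigma\in\sigma_0H'$ satisfies
$$\sum_{i,j}e_{ij}\,v_{ij}(\tr\rho(\sigma))\leq2D_1<D.$$
On the other hand $v_i(\tr\rho(\sigma))\geq D$, because $\tr r(\sigma)=0$.

We have $\vep(\sigma)=-1$. So $\beta_q$ tends to $\tr\rho(\sigma)$ in $\T(\b_i)$
as $F_q$ tends to $\sigma$. Both inequalities therefore hold with $\beta_q$ in
place of $\tr\rho(\sigma)$, for a set of primes $q$ of positive density. By
\eqref{eq:jensen}, such a $\beta_q$ is not a unit of $\R_i[1/t]$ for either $i$.
It thus vanishes at a point of each $\b_i$ of depth at least $m$.

It remains to avoid points of characteristic $p$. For large $m$, the image of
$r\bmod t^m$ is not metabelian. So every point of characteristic $p$ and depth at
least $m$ is large. By Lemma~\ref{lem:zero}, the primes $q$ for which $\beta_q$
vanishes at such a point of $\b_1$ or $\b_2$ have density zero.
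\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}

Fix $m$ as in Proposition~\ref{prop:unique}, and put $H=H_m$. Set $d_n=2m+1$. For
$j=n,\dots,1$, let $d_{j-1}$ be the number $D$ which Proposition~\ref{prop:step}
attaches to $H$ and $d_j$.

For $0\leq j\leq n$ we construct primes $q_1,\dots,q_j$ and branches
$\b_1^{(j)},\b_2^{(j)}$ of type $\D_{\{q_1,\dots,q_j\}}$, such that $\b_i^{(j)}$
is linked to $\a_i$ and has a point of depth at least $d_j$. For $j=0$ we take
$\a_i$ itself, with the point $\PP$.

Given the branches at stage $j-1$, apply Proposition~\ref{prop:step} with
$\sigma_0=\sigma_j$. We obtain a new prime $q_j$, and on each $\b_i^{(j-1)}$ a
point of characteristic zero and depth at least $d_j$ at which $\beta_{q_j}$
vanishes. The representation at this point has type $\D_{\{q_1,\dots,q_j\}}$, and
it is irreducible because $x_0\neq0$. Proposition~\ref{prop:raise} provides a
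branch $\b_i^{(j)}$ of that type through it.

The set $\{q_1,\dots,q_n\}$ is $m$-adapted. Hence $\b_1^{(n)}=\b_2^{(n)}$ by
Proposition~\ref{prop:unique}, and $\a_1$ is linked to $\a_2$. \qed

\section{Applications and examples}

\subsection{Minimal branches}

\begin{proof}[Proof of Theorem~\ref{mthm:1}]
Consider first case (E). Hida's ordinary Hecke algebra of tame level $N$, acting
on all modular forms, is finite and free over $\Lambda$ \cite[Thm.~3.1]{Hi1}. Its
local factor attached to $\rhob$ is thus Cohen--Macaulay of dimension two, and has
connected punctured spectrum. So any two minimal branches are joined by a chain of
minimal branches, each crossing the next at some point.

Only one minimal branch is Eisenstein. A crossing in characteristic $p$ therefore
lies on a cuspidal branch, and is large by Lemma~\ref{lem:FW}.
Proposition~\ref{prop:link} applies to it, since $S_{\rm sp}$ is empty.

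In case (I) we must first avoid the induced points. Choose a prime
$q\equiv1\pmod p$ with $\rhob(F_q)=1$, such that $b_q$ vanishes at no point of
characteristic $p$ on a minimal branch. This is possible by parts (2) and (3) of
Theorem~\ref{mthm:2}. Let $\D$ be the minimal type with $q$ added to $S_{\rm sp}$,
where $\gamma_q$ is residually trivial. On each minimal branch $b_q$ is a
non-unit, so it vanishes at a point, necessarily of characteristic zero. Thus each
minimal branch is linked to a branch of type $\D$.

By Proposition~\ref{prop:RD}, any two branches of type $\D$ are joined by a chain
of such branches, each crossing the next. Let $\PP$ be a point of characteristic
$p$ on one of them. If $\rho_\PP$ were unramified at $q$, then $\PP$ would lie on
a minimal branch, by Proposition~\ref{prop:RD}, and $b_q$ would vanish there. So
$\rho_\PP(I_q)$ contains a non-trivial unipotent element. In particular $\rho_\PP$
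is not induced, and $\PP$ is large. At the other primes of $S_{\rm sp}$, the group
$\rhob(I_\ell)$ is already non-scalar. Proposition~\ref{prop:link} now completes
the proof.
\end{proof}

\subsection{The number of crossing points}

\begin{proof}[Proof of Theorem~\ref{mthm:3}]
Write $\Lambda=\Z_p[[T]]$. We first recall, following Boston \cite{Bos}, why the
image $G$ of $\rho$ contains $\SL_2(\Lambda)$. The kernel of the map from
$G\bmod\m^2$ to $G\bmod\m$ is $\mathfrak{sl}_2\otimes W$, for a subspace $W$ of
$\m/\m^2$. If $W$ is proper, then the image of $\rhob$ lifts isomorphically to a
quotient of $\Lambda$ of length two.

This quotient is not $\Z/p^2$, since a non-trivial unipotent matrix has no lift of
order $p$. Nor is it $\F_p[T]/T^2$. Indeed $H^1(\SL_2(\F_p),\mathfrak{sl}_2)=0$
for $p\geq7$, so the deformation would be trivial, whereas its diagonal characters
at $p$ are non-constant. Hence $W=\m/\m^2$, and taking commutators gives
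$G\supset\SL_2(\Lambda)$. This group is topologically perfect, so the image of
$\rho\times\vep$ contains $\SL_2(\Lambda)\times1$.

In particular there is an element $g$ such that $\omega(g)=4$ and the eigenvalues
of $\rhob(g)$ have ratio $4$. So $\mathcal L$ has positive density.

For $\ell\in\mathcal L$ the matrix $\rhob(F_\ell)$ is non-scalar and has non-zero
trace. Consider the lifts to $\Lambda$ of such a matrix, with a given determinant
$\delta$. After conjugation we may take as coordinates on this set the two
diagonal entries and one off-diagonal entry. So the trace $s$ is uniformly
distributed on a coset of $\m$. For a fixed value $e$ of $\vep$, the map
$s\mapsto es^2-(1+e)^2\delta$ is a bijection from this coset to $\m$ modulo every
power of $\m$. The equidistribution of the $b_\ell$ follows from the Chebotarev
theorem.

The elements of $\m$ whose first unit coefficient is that of $T^n$ form an open
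and closed set of measure $(p-1)/p^n$. Each of them has $n$ zeroes in the open unit
disc, counted with multiplicity. Those with a multiple zero form a closed subset
of measure zero: once the other coefficients are fixed, only finitely many
constant terms give a multiple zero. The elements of $p\Lambda$ also form a closed
set of measure zero. Now apply part (1) of Theorem~\ref{mthm:2}.
\end{proof}

\subsection{Examples}

\begin{example}
Take $p=5$, and let $\a$ be the branch through the elliptic curve $y^2=x^3-x$,
which has complex multiplication by $\Q(i)$. The prime $19$ is inert, and $b_{19}$
is a unit multiple of $25$. So there are branches of tame level $32\cdot19$ which
cross $\a$, and they do so only in characteristic $5$. They are special at $19$,
and hence do not have complex multiplication. Nevertheless their Galois
representations become induced from $\Q(i)$ at a height one prime above $5$.
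\end{example}

\begin{example}
Take $p=5$, and let $\a_1$ be the branch through the curve $y^2=x^3+x-10$, of
conductor $52$. By \cite[Ex.~5.3.2]{EPW}, we have $\T(\a_1)=\Lambda$, and allowing
ramification at $7$ gives exactly one further branch $\a_2$. By
Theorem~\ref{mthm:2}, the two cross at the zeroes of $b_7$. We locate these by
comparing two weights; a similar device appears in \cite{Ne2}, where it is
attributed to Calegari.

Undo the twist and divide $b_7$ by $7$. The result is a series $b\in\Lambda$ whose
value in weight $j\equiv2\pmod4$ is $a_7^2-64\cdot7^{j-2}$. The curve has
$(a_3,a_7,a_{13})=(0,-2,-1)$, so the value in weight $2$ is $-60$.

The member of weight $6$ is a newform of level $52$. It has $a_{13}=169$, because
$a_{13}\equiv-1\pmod5$. There are two such newforms \cite[52.6.a]{LMFDB}, with
$(a_3,a_7)=(-5,53)$ and $(17,-233)$. Only the first is congruent to the curve, so
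the value in weight $6$ is $-150855$.

Let $T$ take the value $6^{j-2}-1$ in weight $j$. Our two values give
$b(0)\equiv15\pmod{25}$ and $b'(0)\equiv4\pmod5$. Thus $b$ is a unit times a
linear distinguished polynomial. The branches $\a_1$ and $\a_2$ therefore cross at
exactly one point. It has characteristic zero, and its weight is a $5$-adic
integer divisible by $5$.
\end{example}

Two questions remain. Can two branches of the same type ever cross at a large
point? And can $b_\ell$ vanish at a large point for even one prime $\ell$? We know
of no example of either phenomenon. A negative answer to the first question would
show that, in case (E), the chains of Theorem~\ref{mthm:1} can be found without
raising the level.

\end{document}
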